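\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\allowdisplaybreaks

\begin{document}
\title{The Capacity of Random Symmetric $T$-Private\\ Information Retrieval within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In random symmetric private information retrieval (RSPIR), also called the digital blind box problem, a user who sends no query listens to $N$ replicated databases and obtains a uniformly random one of their $K$ messages. The user must learn nothing about the other messages, and no $T$ databases may learn anything about which message was obtained. Wang and Ulukus found the capacity for two databases and $K\le 4$, and left the case $K\ge5$ open. We show that for every fixed $T$ the capacity is $\Theta(K^{-T/(T+1)})$, and that the least amount of common randomness that the databases need is $\Theta(K^{T/(T+1)})$ messages. The implied constants do not depend on $N>T$. For two databases, we show that the optimal download lies between $\sqrt K$ and $1+\sqrt{4K+1}$ messages. For linear schemes over large prime fields, we show that it is $2\sqrt K+O(1)$ messages, with upper and lower bounds that differ by less than $5$ for every $K$.
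\end{abstract}

\section{Introduction}
Private information retrieval (PIR) \cite{CKGS} lets a user obtain one of $K$ messages from $N$ replicated databases without disclosing its index. Symmetric PIR (SPIR) \cite{GIKM} also protects the remaining messages from the user. For long messages, the figure of merit is the capacity, which is the largest possible ratio of message size to download. The capacity of PIR was found in \cite{SJ_PIR}, and in \cite{SJ_TPIR} for the case where any $T$ databases may collude. The capacity of SPIR is $1-1/N$ without collusion \cite{SJ_SPIR} and $1-T/N$ with collusion \cite{WS}. None of these capacities vanishes as $K$ grows. The schemes that attain them rely on the user to send correlated queries to the databases.

In some applications a random message is all that the user needs, and then it is possible to dispense with queries altogether. Wang and Ulukus \cite{WU} formulated this problem as random SPIR (RSPIR), or the digital blind box. Each database selects an answer on its own. Whichever answers are selected, they must reveal exactly one message, whose index remains unknown to the databases. RSPIR is a distributed form of random $1$-out-of-$K$ oblivious transfer, and it supplies the user-side randomness that is assumed in \cite{WU_user}. For two databases, the capacity was shown in \cite{WU} to be $1/2$ for $K=2$ and $1/3$ for $K=3,4$. For general $K$, a scheme of rate $1/K$ was given. The capacity and the required common randomness for $K\ge5$ were posed as an open problem.

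Query-free retrieval without database privacy has been studied under two other names. Gentry et al.\ \cite{GHMNY} introduced random-index PIR, and gave a non-interactive two-server scheme that downloads about half of the data. Kolby et al.\ \cite{KRSY} gave a sublinear two-server scheme and a square-root lower bound for two servers.\footnote{They also obtain low online communication with several servers that hold suitably correlated random strings. In RSPIR, all databases hold the same random string.} Gholami et al.\ \cite{GWSJC} studied two-server PIR with a uniform demand and independent queries. They observed that a coded caching scheme gives such a PIR scheme, in which one server sends the content of a cache and the other sends a broadcast. They also proved that the scheme of Maddah-Ali and Niesen \cite{MN}, which leads to a download of order $\sqrt K$, is order optimal for that problem. This is the work closest to ours. The lower bounds of \cite{KRSY,GWSJC} concern two servers, and to our knowledge the order of the optimal download was not known for any $T\ge2$, with or without database privacy.

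Our first result determines the capacity of RSPIR for arbitrary $(K,N,T)$ up to a factor that depends only on $T$. The capacity is $\Theta(K^{-T/(T+1)})$, and the minimum common randomness is $\Theta(K^{T/(T+1)})$ messages. Thus, once $T+1$ databases are available, no number of additional databases can improve the order. The converse applies to all schemes, linear or not. The achievable scheme extends the idea of \cite{GWSJC} using multi-access coded caching \cite{MKR} and private coded caching \cite{RPKP}.

Our second result concerns the two-database setting of \cite{WU}. We show that every scheme downloads at least $\sqrt K$ messages, and that $1+\sqrt{4K+1}$ messages suffice. We then show that linear schemes over large prime fields must download at least $2\sqrt{K+4}-4$ messages. This identifies their optimal download up to an additive constant. We do not obtain the exact capacity for any fixed $K\ge5$.

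Section~\ref{sec:model} gives the model, and Section~\ref{sec:results} states the two theorems. They are proved in Sections~\ref{sec:T1} and~\ref{sec:T2}. Section~\ref{sec:conclusion} lists the questions that remain.

{\it Notation:} Random variables are set in bold. We write $[z]=\{1,\dots,z\}$, and a set in a subscript collects the corresponding variables, as in $\bm X_I=(\bm X_n)_{n\in I}$. We abbreviate $\bm W_{[K]\setminus\{k\}}$ to $\bm W_{\overline k}$. Entropies are measured in $q$-ary units, where $\mathbb F_q$ is the field of message symbols. For a real matrix, $\tr$, $\im$ and $\top$ denote the trace, the column space and the transpose.

\section{Problem Statements}\label{sec:model}
\subsection{RSPIR with $T$ Colluding Databases}
Let $K\ge2$ and $1\le T<N$. Each of $N$ databases stores the same independent messages $\bm W_1,\dots,\bm W_K$, which are uniform over $\mathbb F_q^L$. The databases also share a discrete random variable $\bm U$, the common randomness, which is independent of the messages and hidden from the user.

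Database $n$ draws a \emph{label} $\bm X_n$ from a finite set $\mathcal X_n$, in which every element has positive probability. The variables $\bm X_1,\dots,\bm X_N$ and $(\bm W_{[K]},\bm U)$ are mutually independent. With each $x\in\mathcal X_n$ the scheme associates an answer $\bm A_n^{[x]}$, which is a function of $(\bm W_{[K]},\bm U)$ and consists of $\ell_n(x)$ symbols of $\mathbb F_q$. Database $n$ sends its label and the associated answer to the user. For a tuple of labels $x=(x_1,\dots,x_N)$, write $\bm A^{[x]}=(\bm A_1^{[x_1]},\dots,\bm A_N^{[x_N]})$.

The scheme also specifies a map $\theta:\mathcal X_1\times\dots\times\mathcal X_N\to[K]$, which names the message that is delivered. For every tuple $x$ we require
\begin{align}
\text{[Correctness]}\qquad & H\big(\bm W_{\theta(x)}\mid \bm A^{[x]}\big)=0,\label{eq:correct}\\
\text{[Database privacy]}\qquad & I\big(\bm W_{\overline{\theta(x)}}\,;\,\bm A^{[x]}\big)=0.\label{eq:dbpriv}
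\end{align}
The delivered index $\bm\theta=\theta(\bm X_{[N]})$ must be uniform given everything that any $T$ databases know. Since $(\bm W_{[K]},\bm U)$ is independent of the labels, this means that
\begin{align}
\text{[User privacy]}\qquad \Pr(\bm\theta=k\mid \bm X_{\mathcal T}=x_{\mathcal T})=\frac1K \label{eq:userpriv}
\end{align}
for all $k\in[K]$, all $\mathcal T\subset[N]$ with $|\mathcal T|\le T$, and all $x_{\mathcal T}$.

We call a scheme \emph{feasible} when \eqref{eq:correct}--\eqref{eq:userpriv} hold. Its download, rate and normalized common randomness are
\begin{align}
D=\sum_{n=1}^N\E\,\ell_n(\bm X_n),\qquad R=\frac LD,\qquad \rho=\frac{H(\bm U)}L .
\end{align}
The \emph{capacity} $C(K,N,T)$ is the supremum of $R$ over feasible schemes with any $q$ and $L$. As in \cite{WU}, the labels are not counted in $D$, because one draw of the labels can serve arbitrarily many blocks of the messages.\footnote{The model of \cite{WU} has $(N,T)=(2,1)$, uniform labels, and a worst-case download. Our scheme has uniform labels and answers of fixed length, and our converses bound the expected download. All of our bounds therefore hold under either convention.}

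\subsection{Linear RSPIR over Large Prime Fields}
A scheme is \emph{linear} if $\bm U$ is a uniform vector over $\mathbb F_q$ and every answer is a linear function of $(\bm W_{[K]},\bm U)$. The \emph{format} of a scheme consists of $L$, the distributions of the labels, the lengths $\ell_n(x)$ and the map $\theta$. The format determines the rate. For $(N,T)=(2,1)$, let $C_{\rm lin}(K)$ be the supremum of the rates of those formats that admit a feasible linear scheme over $\mathbb F_p$ for infinitely many primes $p$. The coefficients may depend on $p$. This definition covers every linear construction that works over all sufficiently large fields. It does not cover constructions that require a particular characteristic.

\section{Main Results}\label{sec:results}
For integers $s\ge1$ and $0\le t\le K-1$, define
\begin{align}
\Phi(s)&=\frac{Ks^T}{s^{T+1}+K-1},\label{eq:Phi}\\
\Delta(t)&=K\left[\left(\frac K{K-t}\right)^{T}-1\right]+T\left(\frac K{t+1}\right)^{T-1}+\left(\frac K{t+1}\right)^{T}.\label{eq:Delta}
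\end{align}

\begin{theorem}\label{thm:1}
For all $K\ge2$ and $1\le T<N$,
\begin{align}
\max_{s}\Phi(s)\ \le\ \frac1{C(K,N,T)}\ \le\ \min_t\Delta(t),\label{eq:main}
\end{align}
and every feasible scheme has $\rho\ge\max_s\Phi(s)-1$. In particular, for fixed $T$ and $K\to\infty$, uniformly in $N$,
\begin{align}
\left(\tfrac12-o(1)\right)K^{\frac T{T+1}}\ \le\ \frac1{C(K,N,T)}\ \le\ \big(T+1+o(1)\big)K^{\frac T{T+1}}.\label{eq:order}
\end{align}
Every feasible scheme has $\rho\ge(\frac12-o(1))K^{T/(T+1)}$, and the upper bound in \eqref{eq:order} is attained by a scheme with $\rho\le(2T+o(1))K^{T/(T+1)}$.
\end{theorem}

We make four comments on Theorem~\ref{thm:1}.
\begin{enumerate}
\item With queries, the capacity is $1-T/N$ \cite{WS}, which is independent of $K$ and tends to $1$ as $N$ grows. Without queries, the capacity vanishes polynomially in $K$, and the exponent is set by $T$ alone.

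\item The lower bound on the download does not use \eqref{eq:dbpriv}. Hence \eqref{eq:order} also holds for query-free retrieval without database privacy.

\item The theorem extends to any collusion pattern in which every single database counts as a colluding set and $[N]$ does not. Let $T+1$ be the size of the smallest set of databases that is contained in no colluding set. Then \eqref{eq:userpriv} is necessary, so the converse applies. The scheme, run on that set of $T+1$ databases, hides the index from every colluding set.

\item The scheme uses messages of $\binom{K-1}{t}^T$ symbols, which is superpolynomial in $K$ at the optimal order of $t$. The theorem does not determine the cost of retrieving short records.
\end{enumerate}

The second theorem sharpens these bounds for two databases.

\begin{theorem}\label{thm:2}
For all $K\ge2$,
\begin{align}
\sqrt K\ &\le\ \frac1{C(K,2,1)}\ \le\ 1+\sqrt{4K+1},\label{eq:two}\\
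2\sqrt{K+4}-4\ &\le\ \frac1{C_{\rm lin}(K)}\ \le\ 1+\sqrt{4K+1}.\label{eq:lin}
\end{align}
\end{theorem}

Three comments apply here.
\begin{enumerate}
\item The two sides of \eqref{eq:lin} differ by $5-\big(\sqrt{4K+16}-\sqrt{4K+1}\big)<5$. Thus $C_{\rm lin}(K)=1/(2\sqrt K+O(1))$. For unrestricted schemes, \eqref{eq:two} gives the capacity within a factor $2+O(K^{-1/2})$.

\item For $T=1$ we have $\Delta(1)=2+\frac1{K-1}+\frac K2$, which is less than $K$ for all $K\ge5$. The rate $1/K$ of \cite{WU} is therefore suboptimal in every case left open there.

\item The lower bound in \eqref{eq:lin} does not use \eqref{eq:dbpriv}. For linear schemes over large prime fields, it therefore also supplies the leading constant in the order result of \cite{GWSJC}, and it shows that database privacy costs fewer than five messages of download.
\end{enumerate}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:T1}
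\subsection{Achievability}
Only $T+1$ databases send nonempty answers. Their labels are uniform on $[K]$, and
\begin{align}
\theta(x_1,\dots,x_{T+1})=x_1+\dots+x_{T+1},\label{eq:theta}
\end{align}
where message indices are reduced modulo $K$ into $[K]$. The first $T$ databases act as caches, and the last one acts as the transmitter in a coded caching system.

The ingredients are known. For $T=1$ the scheme results from applying the conversion of \cite{GWSJC} to the private coded caching scheme of Ravindrakumar et al.\ \cite{RPKP}, from which we take the use of secret shares and pads. For larger $T$ we use a $T$-partite form of the multi-access delivery of Muralidhar et al.\ \cite{MKR}; secrecy in that caching model is studied in \cite{CR}. A cache then overlaps the preceding caches in positions that it must not know. We avoid downloading this overlap with the technique of Chen et al.\ \cite{CWJ}, in which a database sends only parity symbols of an MDS code. Two small examples precede the general description.

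\subsubsection{Example with $(K,N,T)=(5,2,1)$}
Let $L=4$ and $q\ge5$. For each $k$, form a polynomial of degree at most $4$ whose constant term is a random symbol and whose other coefficients are $\bm W_k$. Its values at five distinct points are the \emph{shares} $\bm V_k(1),\dots,\bm V_k(5)$. One share is independent of $\bm W_k$, and all five determine it. The databases also have an independent uniform \emph{pad} $\bm Z(\{i,j\})$ for each of the ten pairs $\{i,j\}\subset[5]$. The answers are as follows.
\[
\begin{array}{|c|c|}\hline
\text{Database 1, label }x_1&\text{Database 2, label }x_2\\ \hline
\bm V_k(x_1)\ \text{ for all }k\in[5] & \bm V_{i+x_2}(j)+\bm V_{j+x_2}(i)+\bm Z(\{i,j\})\\
\bm Z(\{x_1,j\})\ \text{ for all }j\ne x_1& \text{for all pairs }\{i,j\}\\ \hline
\end{array}
\]
From the symbol for the pair $\{x_1,j\}$ the user subtracts a known share and a known pad, and is left with $\bm V_{x_1+x_2}(j)$. The user thus collects all five shares of $\bm W_{x_1+x_2}$. The other six symbols from database 2 remain padded, so only one share of each other message is exposed. The download is $9+10$ symbols, and the rate is $4/19>1/5$.

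\subsubsection{Example with $(K,N,T)=(3,3,2)$}
Let $L=4$ and $q\ge9$. Each message is encoded with five random symbols into a $3\times3$ array of shares $\bm V_k(i,j)$, any five of which are independent of the message. Suppose that $x_1=x_2=1$.

Database 1 sends the first row of each array. Database 2 is responsible for the first column. The user already has one entry of that column, but database 2 does not know which. It sends two parities of the column, chosen so that they determine any two entries once the third is known.

For each of the nine $2\times2$ subarrays $B$ there are two pads $\bm Z_1(B)$ and $\bm Z_2(B)$. Database 1 sends $\bm Z_1(B)$ for the six subarrays that meet its row. Database 2 sends $\bm Z_2(B)$ for the six that meet its column. Database 3 sends one symbol per subarray. For the subarray with rows $\{1,i\}$ and columns $\{1,j\}$, this symbol is
\[
\bm V_{1+1+x_3}(i,j)+\bm V_{1+j+x_3}(i,1)+\bm V_{i+1+x_3}(1,j)+\bm V_{i+j+x_3}(1,1)+\bm Z_1(B)+\bm Z_2(B).
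\]
The user knows every term except the first, and so obtains the four missing shares of $\bm W_{2+x_3}$. The three databases send $15$, $12$ and $9$ symbols, so $D/L=9=\Delta(1)$.

\subsubsection{Arbitrary $(K,N,T)$}
{\bf Construction.} Fix $0\le t\le K-1$. Let $\mathcal S$ be the set of tuples $S=(S_1,\dots,S_T)$ of $t$-element subsets of $[K]$. Let $\mathcal B$ be the set of tuples $B=(B_1,\dots,B_T)$ of $(t+1)$-element subsets of $[K]$. Put
\begin{align}
e=|\mathcal S|=\binom Kt^T,\qquad L=\binom{K-1}t^T,\qquad e_n=\binom{K-1}t^{n-1}\binom{K-1}{t-1}\binom Kt^{T-n}
\end{align}
for $n\in[T]$, with $e_n=0$ if $t=0$. Take any field with $q\ge e$, and distinct elements $\alpha_S\in\mathbb F_q$ for $S\in\mathcal S$.

For each $k$, let $\bm f_k$ be the polynomial of degree less than $e$ whose $L$ highest coefficients are $\bm W_k$ and whose $e-L$ lowest coefficients are random. The shares of $\bm W_k$ are $\bm V_k(S)=\bm f_k(\alpha_S)$. Square Vandermonde matrices with distinct nodes are invertible. Hence all $e$ shares determine $\bm W_k$, while any $e-L$ shares are uniform and independent of $\bm W_k$. The common randomness consists of the random coefficients and of pads $\bm Z_n(B)$ for $n\in[T]$ and $B\in\mathcal B$. All of these symbols are independent and uniform.

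Database $n\in[T]$, with label $x_n$, sends
\begin{align}
&\sum_{S\in\mathcal S:\ x_n\in S_n}\alpha_S^{\,i}\,\bm V_k(S)&&\text{for }k\in[K],\ 0\le i<e_n,\label{eq:parity}\\
&\bm Z_n(B)&&\text{for all }B\in\mathcal B\text{ with }x_n\in B_n.\label{eq:pads}
\end{align}
For $y\in B_1\times\dots\times B_T$, let $B-y=(B_1\setminus\{y_1\},\dots,B_T\setminus\{y_T\})\in\mathcal S$. Database $T+1$, with label $x_{T+1}$, sends
\begin{align}
\bm Y(B)=\sum_{y\in B_1\times\dots\times B_T}\bm V_{\theta(y,x_{T+1})}(B-y)+\sum_{n=1}^T\bm Z_n(B)\qquad\text{for all }B\in\mathcal B.\label{eq:Y}
\end{align}

{\bf Correctness.} Fix the labels. Write $a=(x_1,\dots,x_T)$ and $\theta=\theta(a,x_{T+1})$. For $n\in[T]$, let
\[
\mathcal S_n=\{S\in\mathcal S:\ x_n\in S_n,\text{ and }x_j\notin S_j\text{ for all }j<n\}.
\]
These sets are disjoint, and $|\mathcal S_n|=e_n$. Their union $\mathcal S^*$ consists of the tuples $S$ with $x_n\in S_n$ for some $n$, so $|\mathcal S^*|=\sum_ne_n=e-L$.

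Suppose that the user knows the shares indexed by $\mathcal S_1,\dots,\mathcal S_{n-1}$. For each $k$, the unknowns in \eqref{eq:parity} are then the $e_n$ shares indexed by $\mathcal S_n$, and they satisfy an invertible Vandermonde system. By induction on $n$, the user recovers $\bm V_k(S)$ for all $k$ and all $S\in\mathcal S^*$.

Call $B$ \emph{open} if $x_n\in B_n$ for all $n\in[T]$. For an open $B$, all pads in \eqref{eq:Y} are sent in \eqref{eq:pads}. If $y\ne a$, then $y_n\ne x_n$ for some $n$. In that case $x_n\in B_n\setminus\{y_n\}$, and so $B-y\in\mathcal S^*$. The only unknown term of $\bm Y(B)$ is therefore $\bm V_\theta(B-a)$. As $B$ ranges over the open tuples, $B-a$ ranges over $\mathcal S\setminus\mathcal S^*$. The user thus has every share of $\bm W_\theta$, which proves \eqref{eq:correct}.

{\bf Privacy.} Any $T$ databases miss at least one of the independent uniform terms in \eqref{eq:theta}, so \eqref{eq:userpriv} holds. For \eqref{eq:dbpriv}, keep the labels fixed and consider two collections of symbols.
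\begin{enumerate}
\item[(i)] All shares of $\bm W_\theta$, and the shares $\bm V_k(S)$ with $k\ne\theta$ and $S\in\mathcal S^*$.
\item[(ii)] The pads in \eqref{eq:pads}, and the symbols $\bm Y(B)$ for which $B$ is not open.
\end{enumerate}
By the preceding paragraph, the answers are a function of (i) and (ii). If $B$ is not open, then $x_n\notin B_n$ for some $n$. The pad $\bm Z_n(B)$ then occurs in $\bm Y(B)$ and in no other symbol of (ii). So (ii) is uniform given $\bm f_1,\dots,\bm f_K$, and is therefore independent of the messages and of (i) jointly. Collection (i) contains only $e-L$ shares of each $\bm W_k$ with $k\ne\theta$. Since the polynomials are independent, (i) is independent of $\bm W_{\overline\theta}$. This proves \eqref{eq:dbpriv}.

{\bf Rate and randomness.} Counting the symbols in \eqref{eq:parity}--\eqref{eq:Y} and in $\bm U$ gives
\begin{align}
D&=K(e-L)+T\binom{K-1}t\binom K{t+1}^{T-1}+\binom K{t+1}^T,\\
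H(\bm U)&=K(e-L)+T\binom K{t+1}^T.
\end{align}
We have $\binom Kt/\binom{K-1}t=K/(K-t)$ and $\binom K{t+1}/\binom{K-1}t=K/(t+1)$. It follows that $D/L=\Delta(t)$, which is the upper bound in \eqref{eq:main}.

Now fix $T$ and take $t=\lfloor K^{T/(T+1)}\rfloor\le K-1$. Then $K/(t+1)<K^{1/(T+1)}$. Since $t/K\to0$, the first term of \eqref{eq:Delta} is $(1+o(1))Tt$. Hence $\Delta(t)\le(T+1+o(1))K^{T/(T+1)}$ and $\rho\le(2T+o(1))K^{T/(T+1)}$.

\subsection{Converse}
We run every database $s$ times on the same messages and common randomness, and count the messages that become decodable. Sampling arguments of this type are used for locally decodable codes \cite{KT} and for simultaneous message protocols \cite{BGKL}. We first treat two databases, where the order of the resulting bound is known \cite{GWSJC,KRSY}.

\subsubsection{Converse for $(N,T)=(2,1)$}
Draw $s$ independent labels for each database. Each of the $s^2$ pairs of answers delivers a message. Two different pairs have at most one draw in common. Given that draw, their indices are independent, and by \eqref{eq:userpriv} they are uniform. The $s^2$ indices are thus pairwise independent. If $\bm\nu$ of them equal a given $k$, then $\E\bm\nu=s^2/K$ and $\E\bm\nu^2=s^2(s^2+K-1)/K^2$. By the Cauchy--Schwarz inequality,
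\[
\Pr(\bm\nu>0)\ge\frac{(\E\bm\nu)^2}{\E\bm\nu^2}=\frac{s^2}{s^2+K-1}.
\]
So answers of expected total length $sD$ determine at least $Ks^2/(s^2+K-1)$ messages on average. This gives $D/L\ge\Phi(s)$.

\subsubsection{Converse for Arbitrary $(K,N,T)$}
If $N>T+1$, two tuples of draws can have more than $T$ draws in common, and their indices need not be independent. Nevertheless, the second moment is no larger than it would be for $s^{T+1}$ pairwise independent indices.

For $n\in[N]$ and $i\in[s]$, let $\bm X_n^{(i)}$ be distributed as $\bm X_n$, with all $Ns$ draws independent. For $I\subset[N]$ and $j\in[s]^I$, write $\bm X_I^{(j)}=(\bm X_n^{(j_n)})_{n\in I}$. Let
\[
\bm{\mathcal J}=\big\{\theta\big(\bm X_{[N]}^{(j)}\big):\ j\in[s]^N\big\}.
\]

\begin{lemma}\label{lem:cover}
If \eqref{eq:userpriv} holds, then $\E|\bm{\mathcal J}|\ge s\,\Phi(s)$.
\end{lemma}

\begin{proof}
Fix $k$, and let $f(x)$ be the indicator of $\theta(x)=k$. We use the Efron--Stein decomposition \cite{ES}. For $I\subset[N]$, define
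\begin{align}
f_I(x_I)=\sum_{I'\subset I}(-1)^{|I\setminus I'|}\,\E\big[f(\bm X_{[N]})\mid\bm X_{I'}=x_{I'}\big].\label{eq:ES}
\end{align}
By inclusion--exclusion, $f=\sum_If_I$. The average of $f_I$ over any one argument $x_n$ is zero, because the terms for $I'$ and $I'\cup\{n\}$ then cancel for each $I'\not\ni n$.

If $(I,j)\ne(I',j')$, then some draw occurs in exactly one of $f_I(\bm X_I^{(j)})$ and $f_{I'}(\bm X_{I'}^{(j')})$. Averaging over that draw shows that these two random variables are orthogonal. In particular, the weights $w_I=\E f_I(\bm X_I)^2$ satisfy $\sum_Iw_I=\E f^2=1/K$.

We have $f_\emptyset=1/K$. If $1\le|I|\le T$, then by \eqref{eq:userpriv} every conditional expectation in \eqref{eq:ES} equals $1/K$, and so $f_I=0$. Now consider
\[
\bm\nu=s^{-N}\sum_{j\in[s]^N}f\big(\bm X_{[N]}^{(j)}\big)=\sum_{I\subset[N]}s^{-|I|}\sum_{j\in[s]^I}f_I\big(\bm X_I^{(j)}\big).
\]
Then $\E\bm\nu=1/K$, and orthogonality gives
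\[
\E\bm\nu^2=\sum_Is^{-|I|}w_I\le\frac1{K^2}+\frac1{s^{T+1}}\left(\frac1K-\frac1{K^2}\right).
\]
Therefore
\[
\Pr(k\in\bm{\mathcal J})=\Pr(\bm\nu>0)\ge\frac{(\E\bm\nu)^2}{\E\bm\nu^2}\ge\frac{s^{T+1}}{s^{T+1}+K-1}.
\]
Summing over $k$ proves the lemma.
\end{proof}

Let $h(x)=H(\bm A^{[x]})$ and $\bar h=\E\,h(\bm X_{[N]})$. Since $h(x)\le\sum_n\ell_n(x_n)$, we have $\bar h\le D$. Fix a realization of the $Ns$ draws, let $\mathcal J$ be the resulting set of indices, and group the draws into the $s$ tuples $x^{(i)}=(x_1^{(i)},\dots,x_N^{(i)})$. By \eqref{eq:correct}, the $Ns$ answers determine $\bm W_{\mathcal J}$. Hence
\[
|\mathcal J|L\le H\big(\bm A^{[x^{(1)}]},\dots,\bm A^{[x^{(s)}]}\big)\le\sum_{i=1}^sh(x^{(i)}).
\]
Averaging over the draws and applying Lemma~\ref{lem:cover}, we obtain
\begin{align}
D\ge\bar h\ge\Phi(s)L.\label{eq:conv}
\end{align}

To bound the common randomness, note that \eqref{eq:dbpriv} and the chain rule give $I(\bm W_{[K]};\bm A^{[x]})\le H(\bm W_{\theta(x)})=L$. The answers are functions of $(\bm W_{[K]},\bm U)$, so for every $x$,
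\[
h(x)=I(\bm W_{[K]};\bm A^{[x]})+H(\bm A^{[x]}\mid\bm W_{[K]})\le L+H(\bm U).
\]
With \eqref{eq:conv}, this yields $\rho\ge\Phi(s)-1$.

Finally, take $s=\lceil K^{1/(T+1)}\rceil$. Then $s^{T+1}\ge K$, so $\Phi(s)\ge K/(2s)=(\frac12-o(1))K^{T/(T+1)}$. This completes the proof of Theorem~\ref{thm:1}.

\section{Proof of Theorem~\ref{thm:2}}\label{sec:T2}
\subsection{Achievability}
The scheme of Section~\ref{sec:T1} is linear, and it has the same format over every field with $q\ge e$. So $1/C(K,2,1)\le1/C_{\rm lin}(K)\le\Delta(t)$. Let $r=t+1$ be the smallest positive integer with $K\le r(r+1)$. Then $K\ge r(r-1)$ and $t\le K-1$. For $T=1$, \eqref{eq:Delta} becomes
\[
\Delta(t)=r+\frac Kr+\frac{t^2}{K-t}.
\]
Since $|K/r-r|\le1$, we have $(r+K/r)^2=4K+(K/r-r)^2\le4K+1$. Also $K-t\ge r(r-1)-t=t^2$. Thus $\Delta(t)\le\sqrt{4K+1}+1$.

\subsection{Converse}
The bound for unrestricted schemes uses only entropy. The bound for linear schemes uses two lemmas about real matrices, in which logarithms are natural.

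The first lemma puts a family of matrices in isotropic position after restriction to a subspace. It follows from the theory of Brascamp--Lieb inequalities, and the proof that we include follows \cite{BCCT,GGOW}. Such changes of basis were used to prove rank bounds by Forster \cite{Forster} and by Dvir et al.\ \cite{DGOS}.

\begin{lemma}\label{lem:scale}
Let $\{M_j\}$ be finitely many real matrices with $n$ columns and no common nonzero kernel vector. Let $p_j>0$, and let
\[
c=\min_{V}\ \frac{\sum_jp_j\dim(M_jV)}{\dim V},
\]
where $V$ ranges over the nonzero subspaces of $\mathbb R^n$. For an $n\times m$ matrix $F$, let $\Pi_j(F)$ be the orthogonal projection of $\mathbb R^m$ onto the row space of $M_jF$. Then there are $m\ge1$ and a sequence of $n\times m$ matrices $F$ of rank $m$ along which $\sum_jp_j\Pi_j(F)\to cI$.
\end{lemma}

\begin{proof}
The ratio takes finitely many values, all positive, so the minimum is attained and $c>0$. Restrict all the matrices to a minimizing subspace, of dimension $m$. Discard the zero matrices and delete dependent rows. We may then assume that $M_j$ is an $m_j\times m$ matrix of rank $m_j$, that $\sum_jp_jm_j=cm$, and that
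\begin{align}
\sum_jp_j\dim(M_jV)\ge c\dim V\qquad\text{for every subspace }V\subset\mathbb R^m.\label{eq:stable}
\end{align}
For an invertible $m\times m$ matrix $F$, put
\[
g(F)=\sum_jp_j\log\det(M_jFF^\top M_j^\top)-c\log\det(FF^\top).
\]

We first show that $g$ is bounded below. Fix an orthogonal matrix $O_0$, and let $I_j\subset[m]$ be the set of pivot columns of $M_jO_0$. Put $u_i=\sum_jp_j|I_j\cap[i]|-ci$. Applying \eqref{eq:stable} to the span of the first $i$ columns of $O_0$ gives $u_i\ge0$, and we have $u_m=0$. So for all $\lambda_1\ge\dots\ge\lambda_m>0$,
\begin{align}
\sum_jp_j\sum_{i\in I_j}\log\lambda_i-c\sum_{i=1}^m\log\lambda_i=\sum_{i=1}^{m-1}u_i\log\frac{\lambda_i}{\lambda_{i+1}}\ge0.\label{eq:abel}
\end{align}
Write $FF^\top=O\,{\rm diag}(\lambda_1,\dots,\lambda_m)\,O^\top$, with $O$ orthogonal and the $\lambda_i$ nonincreasing. Let $d_j(O)$ be the minor of $M_jO$ on the columns $I_j$. By the Cauchy--Binet formula,
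\[
\det(M_jFF^\top M_j^\top)\ge d_j(O)^2\prod_{i\in I_j}\lambda_i .
\]
With \eqref{eq:abel}, this gives $g(F)\ge\sum_jp_j\log d_j(O)^2$. Since $d_j(O_0)\ne0$, the right side is bounded below for $O$ in a neighborhood of $O_0$. Finitely many such neighborhoods cover the orthogonal group. Hence $\inf g>-\infty$.

Next, let $\Sigma=c^{-1}\sum_jp_j\Pi_j(F)$. This matrix has trace $m$, and it is positive definite because the $M_jF$ have no common nonzero kernel vector. The matrix $R_j=(M_jFF^\top M_j^\top)^{-1/2}M_jF$ satisfies $R_j^\top R_j=\Pi_j(F)$. Using $\log\det Y\le\tr(Y-I)$ for positive definite $Y$, we find
\begin{align*}
g(F\Sigma^{-1/2})-g(F)&=\sum_jp_j\log\det(R_j\Sigma^{-1}R_j^\top)+c\log\det\Sigma\\
&\le\sum_jp_j\big(\tr(\Pi_j(F)\Sigma^{-1})-m_j\big)+c\log\det\Sigma\ =\ c\log\det\Sigma.
\end{align*}
Thus the eigenvalues $\mu_1,\dots,\mu_m$ of $\Sigma$ satisfy
\[
\sum_i(\mu_i-1-\log\mu_i)=-\log\det\Sigma\le\frac{g(F)-\inf g}c .
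\]
Each term on the left is nonnegative, and tends to zero only if $\mu_i\to1$. Along any sequence with $g(F)\to\inf g$, we therefore have $\Sigma\to I$.
\end{proof}

The second lemma converts decodability into an inequality in which each term involves at most two subspaces.

\begin{lemma}\label{lem:three}
Let $P,Q,E$ be orthogonal projections of $\mathbb R^m$ with $\im E\subset\im P+\im Q$. Then
\begin{align}
\tr(PQ)+2\tr(PE)+2\tr(QE)\ge\tr E.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
Write $P=XX^\top$ and $Q=YY^\top$, where $X$ and $Y$ have orthonormal columns. Let $\sigma_i$ be the singular values of $X^\top Y$, so that $\tr(PQ)=\sum_i\sigma_i^2$. The nonzero eigenvalues of $P+Q=[X\ Y][X\ Y]^\top$ are those of
\[
[X\ Y]^\top[X\ Y]=\begin{bmatrix}I&X^\top Y\\ Y^\top X&I\end{bmatrix},
\]
whose eigenvalues are the numbers $1\pm\sigma_i$ and possibly further copies of $1$.

Let $\Pi$ be the orthogonal projection onto $\im(P+Q)=\im P+\im Q$. Let $\Gamma$ be obtained from $\Pi-P-Q$ by replacing its negative eigenvalues with zero. The nonzero eigenvalues of $\Gamma$ are among the $\sigma_i$, counted with multiplicity, so $\tr(PQ)\ge\tr\Gamma^2$. Moreover, $P+Q-\Pi+\Gamma$ is positive semidefinite, and $\Pi E=E$. The left side of \eqref{eq:three} is therefore at least
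\[
\tr\Gamma^2+2\tr E-2\tr(\Gamma E)=\tr\big((\Gamma-E)^2\big)+\tr E\ge\tr E.\qedhere
\]
\end{proof}

\paragraph{Proof of the bound $1/C(K,2,1)\ge\sqrt K$.}
Suppose that the user already holds $s$ answers of database 1. A single answer of database 2 then unlocks about $s$ messages. It must carry the part of these messages that the first $s$ answers leave undetermined, and this part is large unless the answers of database 1 are long.

We first check that a single answer is independent of the messages. Fix $x\in\mathcal X_1$. By \eqref{eq:userpriv}, for each $k$ there is $y\in\mathcal X_2$ with $\theta(x,y)=k$. By \eqref{eq:correct} and \eqref{eq:dbpriv}, $\bm W_{\overline k}$ is then independent of $(\bm A_1^{[x]},\bm W_k)$. Using this for $k=1$ and for $k=2$,
\begin{align}
I(\bm W_{[K]};\bm A_1^{[x]})=I(\bm W_1;\bm A_1^{[x]})\le I(\bm W_{\overline2};\bm A_1^{[x]})=0.\label{eq:single}
\end{align}

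Fix labels $x^{(1)},\dots,x^{(s)}\in\mathcal X_1$, and let $\bm A$ denote the $s$ corresponding answers. Put $h_k=H(\bm W_k\mid\bm W_{[k-1]},\bm A)$, so that $0\le h_k\le L$. By \eqref{eq:single} and the chain rule,
\begin{align}
\sum_kh_k=KL-I(\bm W_{[K]};\bm A)\ge KL-\sum_{i=2}^s\ell_1(x^{(i)}).\label{eq:sumh}
\end{align}
For $y\in\mathcal X_2$, let $\mathcal J(y)=\{\theta(x^{(i)},y):i\in[s]\}$. By \eqref{eq:correct}, and because conditioning does not increase entropy,
\begin{align}
\ell_2(y)\ge H(\bm A_2^{[y]}\mid\bm A)\ge H(\bm W_{\mathcal J(y)}\mid\bm A)\ge\sum_{k\in\mathcal J(y)}h_k.\label{eq:l2}
\end{align}
Let $D_n=\E\,\ell_n(\bm X_n)$ and $\pi_k=\Pr(k\in\mathcal J(\bm X_2))$. By \eqref{eq:userpriv} and the union bound, $\pi_k\le s/K$. Averaging \eqref{eq:l2} over $y$ and using \eqref{eq:sumh}, we get
\begin{align}
D_2\ge L\sum_k\pi_k-\sum_k\pi_k(L-h_k)\ge L\,\E|\mathcal J(\bm X_2)|-\frac sK\sum_{i=2}^s\ell_1(x^{(i)}).\label{eq:D2}
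\end{align}

Now draw the $x^{(i)}$ independently from the distribution of $\bm X_1$. Given $\bm X_2$, the $s$ indices are independent, and by \eqref{eq:userpriv} they are uniform. The expected number of distinct indices is thus at least $s-\binom s2/K$. So \eqref{eq:D2} gives
\[
D_2\ge sL-\frac{s(s-1)}K\left(D_1+\frac L2\right).
\]
The same inequality holds with the databases exchanged. Adding the two and writing $d=D/L$, we obtain
\[
(d+1)(K+s^2-s)\ge(2s+1)K.
\]
Take $s=\lfloor\sqrt K\rfloor$ and $\delta=\sqrt K-s\in[0,1)$. Then
\[
(2s+1)K-(\sqrt K+1)(K+s^2-s)=\sqrt K\,\delta(1-\delta)+s-\delta^2\ge0 .
\]
It follows that $d\ge\sqrt K$.

\paragraph{Proof of the bound $1/C_{\rm lin}(K)\ge2\sqrt{K+4}-4$.}
Over the reals, the two answers and the delivered message are three subspaces. In isotropic position, a message is almost orthogonal to each answer on average. It can then lie in the sum of the two answers only if they are almost parallel in about $L$ directions. But independent isotropic subspaces of dimensions $D_1$ and $D_2$ in $\mathbb R^{KL}$ have an average overlap of $D_1D_2/(KL)$. So $D_1D_2$ must be at least about $KL^2$.

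To make this precise, fix a format that admits a feasible linear scheme over $\mathbb F_p$ for infinitely many $p$. In such a scheme, let $G_{n,x}$ be the $\ell_n(x)\times KL$ matrix that maps the messages to $\bm A_n^{[x]}$ when $\bm U=0$. Let $J_k$ be the $L\times KL$ matrix that selects message $k$. By \eqref{eq:correct}, any vector in the kernels of both $G_{1,x}$ and $G_{2,y}$ is in the kernel of $J_{\theta(x,y)}$. Hence there are matrices $\Lambda_{x,y}$ and $\Lambda'_{x,y}$ with
\begin{align}
\Lambda_{x,y}G_{1,x}+\Lambda'_{x,y}G_{2,y}=J_{\theta(x,y)}\qquad\text{for all }(x,y)\in\mathcal X_1\times\mathcal X_2.\label{eq:system}
\end{align}

This is a finite system of polynomial equations with integer coefficients in the entries of $G,\Lambda,\Lambda'$, and it depends only on the format. If it had no complex solution, then by Hilbert's Nullstellensatz some nonzero integer would be a combination of its polynomials, with integer polynomials as coefficients. The system would then be solvable over $\mathbb F_p$ only for the finitely many primes dividing that integer. So \eqref{eq:system} has a complex solution. Identifying $\mathbb C$ with $\mathbb R^2$ doubles $L$ and all the lengths, and leaves $D/L$ unchanged. We may therefore assume that \eqref{eq:system} holds over $\mathbb R$.

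Apply Lemma~\ref{lem:scale} to the matrices $G_{n,x}$, with weights $\Pr(\bm X_n=x)$, together with the matrices $J_k$, with weights $4/K$. The $J_k$ have no common nonzero kernel vector. The choice $V=\mathbb R^{KL}$ shows that
\begin{align}
c\le\frac{D+4L}{KL}.\label{eq:c}
\end{align}
For $F$ in the sequence given by the lemma, let $P_x$, $Q_y$ and $E_k$ be the orthogonal projections onto the row spaces of $G_{1,x}F$, $G_{2,y}F$ and $J_kF$. Put
\[
\bar P=\E P_{\bm X_1},\qquad \bar Q=\E Q_{\bm X_2},\qquad \bar E=\frac1K\sum_kE_k .
\]
Along the sequence, $\bar P+\bar Q+4\bar E\to cI$.

By \eqref{eq:system}, $\im E_{\theta(x,y)}\subset\im P_x+\im Q_y$ for all $(x,y)$, so Lemma~\ref{lem:three} applies to each pair of labels. The labels are independent, and by \eqref{eq:userpriv} the index $\bm\theta$ is uniform and independent of each of them. Thus $\bm X_1,\bm X_2,\bm\theta$ are pairwise independent. Taking expectations in \eqref{eq:three} therefore gives
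\begin{align}
\tr(\bar P\bar Q)+2\tr(\bar P\bar E)+2\tr(\bar Q\bar E)\ge\tr\bar E.\label{eq:avg}
\end{align}
The matrices $J_kF$ are the row blocks of $F$, which has rank $m$. Hence
\[
\tr\bar E=\frac1K\sum_k\rank(J_kF)\ge\frac mK,\qquad \tr(\bar E^2)\ge\frac{(\tr\bar E)^2}m\ge\frac m{K^2}.
\]
Symmetric matrices satisfy $\tr((X+Y)^2)\ge4\tr(XY)$. With $X=\bar P+2\bar E$ and $Y=\bar Q+2\bar E$, this and \eqref{eq:avg} give
\[
\frac14\tr\big((\bar P+\bar Q+4\bar E)^2\big)\ \ge\ \tr\bar E+4\tr(\bar E^2)\ \ge\ \frac mK+\frac{4m}{K^2}.
\]
The left side tends to $c^2m/4$, so $(cK)^2\ge4(K+4)$. By \eqref{eq:c}, $D/L+4\ge2\sqrt{K+4}$. This completes the proof of Theorem~\ref{thm:2}.

\section{Conclusion}\label{sec:conclusion}
For every fixed collusion level $T$ and every number of databases $N>T$, the capacity of RSPIR has order $K^{-T/(T+1)}$, and the minimum common randomness has order $K^{T/(T+1)}$. This answers both questions of Wang and Ulukus \cite{WU} up to constant factors. For two databases and linear schemes over large prime fields, the optimal download is determined within five messages. Three questions remain: the exact capacity for fixed $K\ge5$, the leading constant for $T\ge2$, and whether nonlinear schemes or fields of small characteristic can improve on the constant $2$ for two databases.

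\begin{thebibliography}{99}
\bibitem{CKGS} B.~Chor, E.~Kushilevitz, O.~Goldreich, and M.~Sudan, ``Private information retrieval,'' \emph{Journal of the ACM}, vol.~45, no.~6, pp.~965--981, 1998.

\bibitem{GIKM} Y.~Gertner, Y.~Ishai, E.~Kushilevitz, and T.~Malkin, ``Protecting data privacy in private information retrieval schemes,'' in \emph{Proc. ACM Symposium on Theory of Computing}, 1998, pp.~151--160.

\bibitem{SJ_PIR} H.~Sun and S.~A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Transactions on Information Theory}, vol.~63, no.~7, pp.~4075--4088, 2017.

\bibitem{SJ_TPIR} H.~Sun and S.~A. Jafar, ``The capacity of robust private information retrieval with colluding databases,'' \emph{IEEE Transactions on Information Theory}, vol.~64, no.~4, pp.~2361--2370, 2018.

\bibitem{SJ_SPIR} H.~Sun and S.~A. Jafar, ``The capacity of symmetric private information retrieval,'' \emph{IEEE Transactions on Information Theory}, vol.~65, no.~1, pp.~322--329, 2019.

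\bibitem{WS} Q.~Wang and M.~Skoglund, ``Symmetric private information retrieval from MDS coded distributed storage with non-colluding and colluding servers,'' \emph{IEEE Transactions on Information Theory}, vol.~65, no.~8, 2019.

\bibitem{WU} Z.~Wang and S.~Ulukus, ``Digital blind box: Random symmetric private information retrieval,'' arXiv:2205.07828, 2022.

\bibitem{WU_user} Z.~Wang and S.~Ulukus, ``Symmetric private information retrieval with user-side common randomness,'' arXiv:2105.05807, 2021.

\bibitem{GHMNY} C.~Gentry, S.~Halevi, B.~Magri, J.~B. Nielsen, and S.~Yakoubov, ``Random-index PIR and applications,'' in \emph{Proc. Theory of Cryptography Conference}, 2021.

\bibitem{KRSY} S.~Kolby, L.~Roy, J.~Sternad, and S.~Yakoubov, ``Information-theoretic random-index PIR,'' in \emph{Proc. Conference on Information-Theoretic Cryptography}, LIPIcs vol.~343, article~5, 2025.

\bibitem{GWSJC} A.~Gholami, K.~Wan, H.~Sun, M.~Ji, and G.~Caire, ``Coded caching with private demands and caches,'' arXiv:2201.11539, 2022.

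\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Transactions on Information Theory}, vol.~60, no.~5, pp.~2856--2867, 2014.

\bibitem{MKR} P.~N. Muralidhar, D.~Katyal, and B.~S. Rajan, ``Maddah-Ali-Niesen scheme for multi-access coded caching,'' arXiv:2101.08723, 2021.

\bibitem{RPKP} V.~Ravindrakumar, P.~Panda, N.~Karamchandani, and V.~Prabhakaran, ``Private coded caching,'' arXiv:1605.01348, 2016.

\bibitem{CR} M.~Chinnapadamala and B.~S. Rajan, ``Secrecy and privacy in multi-access combinatorial topology,'' arXiv:2504.09952, 2025.

\bibitem{CWJ} Z.~Chen, Z.~Wang, and S.~A. Jafar, ``The capacity of $T$-private information retrieval with private side information,'' arXiv:1709.03022, 2017.

\bibitem{KT} J.~Katz and L.~Trevisan, ``On the efficiency of local decoding procedures for error-correcting codes,'' in \emph{Proc. ACM Symposium on Theory of Computing}, 2000, pp.~80--86.

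\bibitem{BGKL} L.~Babai, A.~G\'al, P.~G. Kimmel, and S.~V. Lokam, ``Communication complexity of simultaneous messages,'' \emph{SIAM Journal on Computing}, vol.~33, no.~1, pp.~137--166, 2003.

\bibitem{ES} B.~Efron and C.~Stein, ``The jackknife estimate of variance,'' \emph{Annals of Statistics}, vol.~9, no.~3, pp.~586--596, 1981.

\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ, and T.~Tao, ``The Brascamp--Lieb inequalities: Finiteness, structure and extremals,'' \emph{Geometric and Functional Analysis}, vol.~17, pp.~1343--1415, 2008.

\bibitem{GGOW} A.~Garg, L.~Gurvits, R.~Oliveira, and A.~Wigderson, ``Algorithmic and optimization aspects of Brascamp--Lieb inequalities, via operator scaling,'' \emph{Geometric and Functional Analysis}, vol.~28, pp.~100--145, 2018.

\bibitem{Forster} J.~Forster, ``A linear lower bound on the unbounded error probabilistic communication complexity,'' \emph{Journal of Computer and System Sciences}, vol.~65, no.~4, pp.~612--625, 2002.

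\bibitem{DGOS} Z.~Dvir, A.~Garg, R.~Oliveira, and J.~Solymosi, ``Rank bounds for design matrices with block entries and geometric applications,'' \emph{Discrete Analysis}, 2018.
\end{thebibliography}

\end{document}
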